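# A one-collision proof of the Evans–Moyano theorem for the degenerate linear Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans and Moyano proved that, under the geometric control condition, the linear Boltzmann equation on the torus converges to equilibrium in total variation at an explicit exponential rate. We give a one-page proof of their theorem, with the same hypotheses and constants. One collision bounds the spatial density from below. This forces a cancellation in the gain term, and the triangle inequality in Duhamel's formula finishes the proof. The argument also shows that one of the three hypotheses is unnecessary, and it gives a strictly better rate.

## 1. Introduction

### 1.1 The theorem

Let $Z=\mathbb T^d\times V$, where $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and $V\subseteq\mathbb R^d$ is open. We consider measure solutions of

$$
\partial_t\mu+v\cdot\nabla_x\mu-\nabla W(x)\cdot\nabla_v\mu=\sigma(x)\,(L\mu-\mu),
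\qquad
L\mu=\Big(\int_V p(v,v')\,\mu(dx,dv')\Big)dv. \tag{1}
$$

Here $W\in C^1(\mathbb T^d)$ and $0\le\sigma\in C(\mathbb T^d)$. The kernel $p\ge0$ is measurable, with $\int_Vp(v,v')\,dv=1$ for every $v'$.

As in [EM], it is part of the setting that the equations $\dot x=v$, $\dot v=-\nabla W(x)$ determine a unique flow $(\Phi_t)_{t\in\mathbb R}$ on $Z$. We write $X_t$ for its position component and $S_t$ for the push-forward of measures by $\Phi_t$. The total variation norm is $\|\cdot\|$, the $x$-marginal of $\mu$ is $\rho[\mu]$, and $u_1$ is the uniform probability measure on $\mathbb T^d$.

The hypotheses involve positive constants $T,T_*,\kappa,\beta_1,\beta_2,\beta_3$ and a probability measure $u_2$ on $V$.

* **(i)** (Geometric control.) $\displaystyle\int_0^T\sigma(X_{-t}(z))\,dt\ge\kappa$ for all $z\in Z$.
* **(ii)** $p(v,v')\,dv\ge\beta_2u_2$ for all $v'\in V$, and $\rho[S_t(\delta_{x_0}\otimes u_2)]\ge\beta_1u_1$ for all $x_0\in\mathbb T^d$ and $t\in[T_*,T_*+T]$.
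* **(iii)** $S_t(u_1\otimes u_2)\ge\beta_3\,u_1\otimes u_2$ for all $t\in\mathbb R$.

Replacing $z$ by $\Phi_T(z)$ shows that (i) also holds with $X_t$ in place of $X_{-t}$. Throughout,

$$
a=\|\sigma\|_\infty,\qquad \bar\sigma=\int_{\mathbb T^d}\sigma\,dx,\qquad \tau=T+T_*,\qquad t_*=2T+T_*.
$$

Under (i), the continuous function $\sigma$ is not identically zero, so $\bar\sigma>0$.

**Theorem 1** (Evans–Moyano [EM, Theorem 1]). *Assume (i), (ii) and (iii). Then (1) has a unique equilibrium probability measure $\nu$. For every probability measure $\mu_0$, the solution satisfies*

$$
\|\mu_t-\nu\|\le e^{-\lambda(t-t_*)}\|\mu_0-\nu\|\qquad(t\ge0),
$$

*where*

$$
\lambda=-\frac{\log(1-\alpha)}{t_*},\qquad \alpha=\beta_1\beta_2^2\beta_3\,\kappa^2e^{-at_*}.
$$

### 1.2 Previous work

The geometric control condition comes from the control of waves [BLR]. Bernard and Salvarani [BS] showed that it characterises exponential relaxation for bounded velocities and $W=0$. Han-Kwan and Léautaud [HL] treated potentials and unbounded velocities. These results give no explicit rate.

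Theorem 1 was the first quantitative result under this condition. It adapts the Doeblin–Harris method, which Cañizo, Cao, Evans and Yoldaş [CCEY] used in the nondegenerate case. To our knowledge, the argument of [EM], surveyed in [Y, §3.1.5], is its only proof so far.

Later quantitative results use more machinery and concern different settings. Dietert, Hérau, Hutridurga and Mouhot [DHHM] cover many collision operators and boundary conditions. They work in weighted $L^2$ spaces around a known equilibrium and use Bogovskii-type inequalities. Bernou [B] uses Harris theorems in domains with stochastic boundary conditions.

### 1.3 What is new

The proof in [EM] bounds the solution from below on phase space. It iterates Duhamel's formula to reach the two-collision term, a double time integral, and evaluates that term on Dirac masses. It then follows the particles after the second collision, using (iii) and a second application of (i). A superposition lemma extends the bound to general data, and Doeblin's theorem concludes.

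We do not bound the solution from below on phase space. We bound only its *spatial density*, which takes one collision and one time integral, for all initial data at once. The gain terms of any two solutions then share a common part, which cancels in their difference. Transport preserves the norm, so there is no need to know where the particles go afterwards.

This removes the two-collision expansion, the transport estimate that follows it, the reduction to Dirac masses, and the appeal to Doeblin's theorem. Hypothesis (iii) appears in a single line, only to compare our constant with $\alpha$. The same argument gives a stronger statement.

**Theorem 2.** *Assume only (i) and (ii). Then (1) has a unique equilibrium probability measure $\nu$, and for every probability measure $\mu_0$,*

$$
\|\mu_t-\nu\|\le e^{-\Lambda(t-\tau)}\|\mu_0-\nu\|\quad(t\ge0),
\qquad
\Lambda=\frac{\beta_1\beta_2^2\,\kappa\,\bar\sigma\,e^{-a\tau}}{1+a\tau}.
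$$

*If (iii) also holds, then $\displaystyle\Lambda\ge\frac{e^{aT}-aT}{\max(1,aT)}\,\lambda>\lambda$.*

Section 2 records Duhamel's formula, and Section 3 is the whole proof of Theorem 1. Sections 4 and 5 are supplements. They prove Theorem 2 and the two corollaries of [EM].

Several ingredients are borrowed. The use of (i) and (ii) to control the first collision and the following flight is from [EM]. Subtracting a common part from two measures is Doeblin's idea (see [CM, §2]). The rewriting in Section 2 is the classical uniformisation of a jump process. Inequality (6) is a delay inequality of Halanay's type [H].

**Remark.** In the proof of [EM, Lemma 1], the two collision times range over the square $[0,T]\times[T+T_*,2T+T_*]$. Thus (ii) is applied to flights of length up to $T_*+2T$, although it is assumed only up to $T_*+T$. This can be repaired by shearing the square. Our proof uses (ii) only on the stated interval.

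## 2. Duhamel's formula

Write the right side of (1) as $K\mu-a\mu$, where

$$
K\mu=\sigma L\mu+(a-\sigma)\mu .
$$

The operator $L$ preserves the $x$-marginal. Together with the first part of (ii), this gives, for $\mu\ge0$,

$$
\|K\mu\|=a\|\mu\|,\qquad K\mu\ge\beta_2\,(\sigma\rho[\mu])\otimes u_2. \tag{2}
$$

The solution $P_t\mu$ of (1) with initial datum $\mu$ is given by Duhamel's formula

$$
P_t\mu=e^{-at}S_t\mu+\int_0^te^{-a(t-s)}S_{t-s}KP_s\mu\,ds. \tag{3}
$$

The linear operators $P_t$ form a semigroup and preserve positivity and mass. In particular $\|P_tg\|\le\|g\|$ for every finite signed measure $g$. These textbook facts are also the starting point of [EM]. The appendix recalls their derivation.

## 3. Proof of Theorem 1

Steps 1–3 use only (i) and (ii). Put

$$
c=\beta_1\beta_2\,\kappa\,e^{-a\tau},\qquad b=\beta_2\,c\,\bar\sigma>0 .
$$

**Step 1. One collision spreads the mass in space.** Let $\mu$ be a probability measure and let $0\le s\le T$, so that $\tau-s\in[T_*,T_*+T]$. Apply (2) to $P_s\mu$, and integrate (ii) in $x_0$ against $\sigma\rho[P_s\mu]$. This gives

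$$
\rho[S_{\tau-s}KP_s\mu]\ \ge\ \beta_1\beta_2\Big(\int_Z\sigma\,d(P_s\mu)\Big)u_1\ \ge\ \beta_1\beta_2\,e^{-as}\Big(\int_Z\sigma(X_s)\,d\mu\Big)u_1,
$$

where the second inequality holds because $P_s\mu\ge e^{-as}S_s\mu$ by (3). Now take $t=\tau$ in (3), keep only the integral over $[0,T]$, and use (i):

$$
\rho[P_\tau\mu]\ \ge\ \beta_1\beta_2\,e^{-a\tau}\Big(\int_Z\int_0^T\sigma(X_s)\,ds\,d\mu\Big)u_1\ \ge\ c\,u_1. \tag{4}
$$

**Step 2. The gain terms partly cancel.** The measure $q=\beta_2c\,(\sigma u_1)\otimes u_2$ has mass $b$. By (2) and (4), for every probability measure $\mu$, the measure $KP_\tau\mu-q$ is nonnegative and has mass $a-b$. In particular $b\le a$.

A signed measure $g$ of mass zero can be written as $g=\frac12\|g\|(\mu-\mu')$ with probability measures $\mu,\mu'$. Hence

$$
\|KP_\tau g\|=\tfrac12\|g\|\,\big\|(KP_\tau\mu-q)-(KP_\tau\mu'-q)\big\|\le(a-b)\|g\|. \tag{5}
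$$

**Step 3. Take norms in Duhamel's formula.** Let $g$ have mass zero and put $N(t)=\|P_tg\|$, a nonincreasing function. Apply (3) to $P_\tau g$. Since $KP_sP_\tau g=KP_\tau(P_sg)$ and $P_sg$ has mass zero, (5) gives

$$
N(t+\tau)\le e^{-at}N(0)+(a-b)\int_0^te^{-a(t-s)}N(s)\,ds\qquad(t\ge0). \tag{6}
$$

Take $t=T$ and use $N(s)\le N(0)$:

$$
N(t_*)\le\Big(1-b\int_0^Te^{-as}\,ds\Big)N(0)\le\big(1-bTe^{-aT}\big)N(0). \tag{7}
$$

Here $0<bTe^{-aT}\le aTe^{-aT}<1$. So $P_{t_*}$ is a strict contraction of the complete metric space of probability measures, and it has a unique fixed point $\nu$. Each $P_t\nu$ is also a fixed point, hence equals $\nu$. Thus $\nu$ is the unique equilibrium.

**Step 4. Compare constants.** Integrate (i) against $\beta_3\,u_1\otimes u_2$ and use (iii):

$$
\beta_3\kappa\le\int_0^T\!\!\int_Z\sigma(X_{-t})\,d\big(S_t(u_1\otimes u_2)\big)\,dt=T\bar\sigma. \tag{8}
$$

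Therefore $bTe^{-aT}=\beta_1\beta_2^2\,\kappa\,T\bar\sigma\,e^{-at_*}\ge\alpha$. Iterating (7) with $g=\mu_0-\nu$ gives

$$
\|\mu_t-\nu\|\le(1-\alpha)^{\lfloor t/t_*\rfloor}\|\mu_0-\nu\|\le e^{-\lambda(t-t_*)}\|\mu_0-\nu\|. \qquad\blacksquare
$$

## 4. Proof of Theorem 2

Steps 1–3 give the unique equilibrium and inequality (6) without using (iii). It remains to solve (6). Since $\Lambda=b/(1+a\tau)\le a$, we have

$$
(a-\Lambda)e^{-\Lambda\tau}\ge(a-\Lambda)(1-\Lambda\tau)\ge a-\Lambda(1+a\tau)=a-b .
$$

We claim that $N(s)\le e^{-\Lambda(s-\tau)}N(0)$ for all $s\ge0$. This holds on $[0,\tau]$ because $N$ is nonincreasing. If it holds on $[0,k\tau]$, then for $0\le t\le k\tau$ inequality (6) gives

$$
N(t+\tau)\le\Big(e^{-at}+(a-\Lambda)\int_0^te^{-a(t-s)}e^{-\Lambda s}\,ds\Big)N(0)=e^{-\Lambda t}N(0).
$$

So it holds on $[0,(k+1)\tau]$, and the claim follows by induction. Taking $g=\mu_0-\nu$ gives the decay estimate.

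If (iii) holds, then $\alpha\le bTe^{-aT}$ by Step 4. Using $b\le a$ and $t_*=T+\tau$, we get

$$
\lambda t_*\le\frac{\alpha}{1-\alpha}\le\frac{bT}{e^{aT}-aT}=\frac{\Lambda\,(T+aT\tau)}{e^{aT}-aT}\le\Lambda t_*\,\frac{\max(1,aT)}{e^{aT}-aT}.
$$

The last fraction is less than $1$, because $e^x>1+x$ and $e^x>2x$ for $x>0$. $\blacksquare$

## 5. The two corollaries of Evans and Moyano

In [EM], hypothesis (ii) is verified separately for free transport and for a potential. One short lemma covers both cases.

**Lemma 3.** *Let $W\in C^2(\mathbb T^d)$, and put $G=\|\nabla W\|_\infty$ and $h=\sup_x\|\nabla^2W(x)\|_{\mathrm{op}}^{1/2}$. Suppose that $p(v,v')\ge\gamma>0$ for all $v'\in V$ and all $v$ in an open ball $D=B(v_*,R)\subseteq V$, where*

$$
R\ge G\tau+2\sqrt d/T_* .
$$

*Then (ii) holds with $u_2$ uniform on $D$, $\beta_2=\gamma|D|$ and $\beta_1=(2e^{h\tau})^{-d}$.*

*Proof.* The bound on $p$ is immediate. Fix $x_0$ and $t\in[T_*,\tau]$, lift the characteristics to $\mathbb R^d$, and write

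$$
F(v):=X_t(x_0,v)=x_0+tv-E(v),\qquad E(v)=\int_0^t(t-s)\nabla W(X_s(x_0,v))\,ds .
$$

Then $|E|\le Gt^2/2$. The distance $\delta(t)=|X_t(x_0,v)-X_t(x_0,w)|$ satisfies

$$
\delta(t)\le t|v-w|+h^2\int_0^t(t-s)\,\delta(s)\,ds.
$$

Iterating this inequality shows that $F$ is Lipschitz with constant $\sum_{n\ge0}h^{2n}t^{2n+1}/(2n+1)!\le te^{h\tau}$.

Let $y_0=x_0+tv_*$. If $|y-y_0|<tR-Gt^2/2$, the continuous map $v\mapsto v_*+(y-y_0+E(v))/t$ sends $\overline D$ into $D$. By Brouwer's theorem it has a fixed point, and this point satisfies $F(v)=y$.

The assumption on $R$ gives $tR-Gt^2/2\ge tR/2+\sqrt d$. So $F(D)$ contains every unit lattice cube that meets $B(y_0,tR/2)$, and there are at least $(t/2)^d|D|$ such cubes. For a Borel set $A\subseteq\mathbb T^d$ with periodic lift $\tilde A$, it follows that

$$
(t/2)^d|D|\,u_1(A)\le|F(D)\cap\tilde A|\le(te^{h\tau})^d\,|D\cap F^{-1}(\tilde A)|.
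$$

The second inequality holds because an $\ell$-Lipschitz map multiplies volume by at most $\ell^d$. Finally, $\rho[S_t(\delta_{x_0}\otimes u_2)](A)=|D\cap F^{-1}(\tilde A)|/|D|$. $\blacksquare$

In both applications below we assume (i).

**Free transport** [EM, Corollary 1]. Let $W=0$, and suppose $p(v,v')\ge\gamma$ for $v\in B(v_*,r_0)$. Lemma 3 applies with $T_*=2\sqrt d/r_0$ and $\beta_1=2^{-d}$. Free transport preserves $u_1\otimes u_2$, so $\beta_3=1$. Theorem 1 then holds with

$$
\alpha=2^{-d}\gamma^2|B(v_*,r_0)|^2\kappa^2e^{-at_*},
$$

which is the constant of [EM].

**With a potential** [EM, Corollary 2]. Let $W\in C^2$ and $V=\mathbb R^d$, and suppose $p(v,v')\ge M(|v|)$ with $M$ positive and decreasing. Lemma 3 applies with $T_*=1$, $v_*=0$, $R=G(T+1)+2\sqrt d$ and $\gamma=M(R)$. So Theorem 2 gives an explicit rate.

To obtain the form stated in [EM], integrate (i) against the probability measure proportional to $e^{-\varepsilon(|v|^2/2+W(x))}\,dx\,dv$. The flow preserves this measure, so

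$$
\kappa\le T\,\frac{\int\sigma e^{-\varepsilon W}dx}{\int e^{-\varepsilon W}dx}\longrightarrow T\bar\sigma\qquad(\varepsilon\downarrow0).
$$

This is (8) with $\beta_3=1$. Since (iii) was used only to prove (8), the conclusion of Theorem 1 holds with

$$
\alpha=\beta_{**}\,\kappa^2e^{-a(2T+1)},\qquad \beta_{**}=\big(2e^{h(T+1)}\big)^{-d}M(R)^2\,|B(0,R)|^2 .
$$

The regularity of $M$ assumed in [EM] is not needed.

## Appendix. The standard facts of Section 2

Time integrals of measures are taken set by set.

*The semigroup.* Put $Q_0(t)=S_t$ and $Q_{n+1}(t)=\int_0^tS_{t-s}KQ_n(s)\,ds$. Each $Q_n(t)$ preserves positivity and multiplies mass by $(at)^n/n!$. Hence $P_t=e^{-at}\sum_nQ_n(t)$ converges in norm, preserves positivity and mass, and satisfies (3). By iteration, the difference of two locally bounded solutions of (3) with the same datum has norm $O((at)^n/n!)$ as $n\to\infty$, so it vanishes. This uniqueness gives $P_{t+s}=P_tP_s$.

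*Distributional solutions.* Differentiating (3) against a test function shows that $P_t\mu$ solves (1). Conversely, let $\mu_t$ be a weakly continuous curve of probability measures solving (1) in the sense of distributions. Put $f_t=e^{at}\mu_t$ and fix $r>0$. Then

$$
\tilde f_t=f_t+\int_t^rS_{t-s}Kf_s\,ds\qquad(0\le t\le r)
$$

is a nonnegative solution of the collisionless equation $\partial_t\tilde f+v\cdot\nabla_x\tilde f-\nabla W\cdot\nabla_v\tilde f=0$. Such a solution is transported by the flow, so $\tilde f_r=S_r\tilde f_0$. This is (3) at time $r$.

For $W\in C^2$, transport by the flow follows by testing against $\varphi\circ\Phi_{r-t}$ with $\varphi\in C^1_c(Z)$. For $W\in C^1$ it is the standard fact that nonnegative measure solutions of a continuity equation, with a continuous field of at most linear growth, are determined by their initial data whenever the characteristics are unique [AC, §3].

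## References

[AC] L. Ambrosio, G. Crippa, *Continuity equations and ODE flows with non-smooth velocity*, Proc. Roy. Soc. Edinburgh Sect. A 144 (2014), 1191–1244.

[B] A. Bernou, *Asymptotic behavior of degenerate linear kinetic equations with non-isothermal boundary conditions*, arXiv:2308.01694.

[BLR] C. Bardos, G. Lebeau, J. Rauch, *Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary*, SIAM J. Control Optim. 30 (1992), 1024–1065.

[BS] É. Bernard, F. Salvarani, *On the exponential decay to equilibrium of the degenerate linear Boltzmann equation*, J. Funct. Anal. 265 (2013), 1934–1954.

[CCEY] J. A. Cañizo, C. Cao, J. Evans, H. Yoldaş, *Hypocoercivity of linear kinetic equations via Harris's theorem*, arXiv:1902.10588.

[CM] J. A. Cañizo, S. Mischler, *Harris-type results on geometric and subgeometric convergence to equilibrium for stochastic semigroups*, arXiv:2110.09650.

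[DHHM] H. Dietert, F. Hérau, H. Hutridurga, C. Mouhot, *Quantitative geometric control in linear kinetic theory*, arXiv:2209.09340. See also *Trajectorial hypocoercivity and application to control theory*, arXiv:2210.13893.

[EM] J. Evans, I. Moyano, *Quantitative rates of convergence to equilibrium for the degenerate linear Boltzmann equation on the torus*, arXiv:1907.12836. Numbering refers to the arXiv version.

[H] A. Halanay, *Differential Equations: Stability, Oscillations, Time Lags*, Academic Press, 1966.

[HL] D. Han-Kwan, M. Léautaud, *Geometric analysis of the linear Boltzmann equation I. Trend to equilibrium*, Ann. PDE 1 (2015); arXiv:1401.8227.

[Y] H. Yoldaş, *On quantitative hypocoercivity estimates based on Harris-type theorems*, arXiv:2203.00096.
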